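\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\def\KK{{\mathbb{K}}}
\def\PP{{\mathbb{P}}}
\def\dd{{\mathbf{d}}}

\begin{document}

\begin{frontmatter}

\title{A short proof of the Bus\'e--Ch\`eze bound for the total order of
reducibility of a pencil of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bus\'e and Ch\`eze showed that the total order of reducibility of a
non-composite pencil of plane curves of degree $d$ remains at most $d^2-1$ when
components are counted with multiplicities, and even when further terms
measuring the multiple components are added. A short proof of this theorem is
given. It consists of one injective linear map, and it rests on L\"uroth's
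theorem and partial fractions. The full inequality is also shown to be sharp in
every degree.
\end{abstract}

\begin{keyword}
Pencil of algebraic curves \sep total order of reducibility \sep closed 1-forms
\sep L\"uroth's theorem
\end{keyword}

\end{frontmatter}

\section*{Introduction}

The main theorem of Bus\'e and Ch\`eze in \cite{BC} bounds the reducible and the
non-reduced members of a pencil of plane curves by a single inequality. The aim
of this paper is to prove that inequality by a direct and elementary argument.

\medskip

Let $\KK$ be an algebraically closed field of characteristic zero, and let
$r=f/g\in\KK(x,y)$ be a reduced fraction of degree
$d=\max(\deg f,\deg g)\geq 1$. One calls $r$ \emph{non-composite} if $\deg u=1$
whenever $r=u(w)$ with $u\in\KK(T)$ and $w\in\KK(x,y)$. Put $x=X/Z$ and $y=Y/Z$.
Then $F=Z^df$ and $G=Z^dg$ are coprime homogeneous polynomials of degree $d$ in
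$\KK[X,Y,Z]$, and $r=F/G$. The members of the pencil are $F_t=F-tG$ for
$t\in\KK$, and $F_\infty=G$. They are pairwise coprime. For $t\in\PP^1_\KK$,
write
\begin{equation}
F_t=\prod_{P\mid F_t}P^{e_P}, \tag{$\star$}
\end{equation}
where the factors $P$ are irreducible and pairwise non-proportional. Let $n(t)$
be their number, and set
\begin{gather*}
m(t)=\sum_{P\mid F_t}e_P,\qquad
\omega(t)=\sum_{P\mid F_t}(e_P-1)\deg P,\\
\theta(t)=\binom{\omega(t)+1}{2}-\big(m(t)-n(t)\big).
\end{gather*}
The sums over $t\in\PP^1_\KK$ of $n(t)-1$, $m(t)-1$, $\omega(t)$ and $\theta(t)$
are denoted by $\rho(f,g)$, $m(f,g)$, $\omega(f,g)$ and $\theta(f,g)$
respectively. The first is the \emph{total order of reducibility} of $r$, and
the second is its version with multiplicities.

\medskip

For $r$ non-composite, Ruppert \cite{Ru} proved that at most $d^2-1$ members are
reducible. Stein \cite{St} obtained $\rho(f,1)\leq d-1$ for polynomials, and the
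bound $\rho(f,g)\leq d^2-1$ is due to Lorenzini \cite{Lo} and Vistoli \cite{Vi}.
Stein's method was adapted to rational functions by Bodin \cite{Bo}, with the
bound $\rho(f,g)<d^2+d$; see also \cite{BN}. Ch\`eze \cite{Ch} later gave a short
proof of a bound for $\rho(f,g)$ in terms of a vector field having $r$ as a first
integral. These results ignore multiplicities, whereas the theorem of \cite{BC}
reads
$$m(f,g)+\omega(f,g)+\theta(f,g)\leq d^2-1.$$
The proof in \cite{BC} computes the kernel of Ruppert's linear map for an
arbitrary curve from the de Rham cohomology of its complement. It then counts the
roots of the gcd of the maximal minors of a pencil of matrices. To know that this
gcd is nonzero, it needs both the Bertini--Krull theorem and Ruppert's
irreducibility criterion.

\medskip

None of these tools is needed in the proof below. In Section~\ref{forms} we
attach to each member $F_t$ an explicit space $V_t$ of closed 1-forms, whose
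dimension is the contribution of $F_t$ to the inequality. In
Section~\ref{main} we show that the map $(\eta_t)\mapsto\sum F_t\eta_t$, which
takes values in a space $E$ of dimension $d^2-1$, is injective. The key
observation is that a relation $\sum F_t\eta_t=0$ makes both $\eta=\sum\eta_t$
and $r\eta$ closed. This forces $\eta$ to come from a 1-form in one variable,
and partial fractions finish the proof. The section ends with the case of several
variables and with an example of equality in each degree. The refinement by
Newton's polygons in \cite[Section~3]{BC} is a separate result, which is not
treated here.

Several ingredients are borrowed. The space $E$ is Ruppert's, and the spaces
$F_tV_t$ are, in other notation, the kernels described in \cite{BC}. The use of
two proportional closed forms to produce a first integral comes from the
Darboux--Jouanolou theory \cite{J79}. L\"uroth's theorem plays the same role as
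here in \cite{PI}, and it is applied to the spectrum in \cite{BN}. The fact that
a function of $r$ can only involve whole members of the pencil also concludes the
proofs in \cite{Bo,Ch}, which follow \cite{St}. What we add is the direct proof
of injectivity.

\subsection*{Notations}

We write $S_k$ for the space of homogeneous polynomials of degree $k$ in
$\KK[X,Y,Z]$. The field $\KK(x,y)$ consists of the homogeneous elements of degree
$0$ of $\KK(X,Y,Z)$. A 1-form is an expression $A\,\dd X+B\,\dd Y+C\,\dd Z$ with
coefficients in $\KK(X,Y,Z)$, and $\iota$ denotes the map that sends it to
$XA+YB+ZC$. Euler's relation says that $\iota(\dd w)=kw$ if $w$ is homogeneous of
degree $k$. Finally, the contribution of $F_t$ to the inequality is
\begin{align*}
\delta(t)&=m(t)-1+\omega(t)+\theta(t)\\
&=\big(n(t)-1\big)+\left(\binom{\omega(t)+2}{2}-1\right).
\end{align*}

\section{Closed 1-forms attached to a pencil}\label{forms}

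We begin with two lemmas. The first one says that a derivative has no simple
pole.

\begin{Lem}\label{log}
Let $w\in\KK(X,Y,Z)$ and suppose that $\dd w=\sum c_P\,\dd P/P$, where
$c_P\in\KK$ and $P$ runs over finitely many pairwise non-proportional irreducible
polynomials. Then every $c_P$ is zero and $w$ is constant.
\end{Lem}

\begin{proof}
Fix $P$ and a partial derivative $\partial$ with $\partial P\neq0$. For degree
reasons $P\nmid\partial P$, so if $c_P\neq 0$ the hypothesis gives $\partial w$ a
simple pole along $P$. This is impossible. Indeed, if $w$ has no pole along $P$,
neither has $\partial w$. If $w=w_0/P^k$ has a pole of order $k\geq1$, then
$\partial w=(P\,\partial w_0-kw_0\,\partial P)/P^{k+1}$ has a pole of order
$k+1\geq 2$. Hence all the $c_P$ vanish, and $\dd w=0$.
\end{proof}

The second lemma is the only place where non-compositeness is used. It relies on
L\"uroth's theorem in the form due to Gordan and Igusa \cite{Ig}: \emph{a
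subfield of $\KK(x,y)$ that contains $\KK$ and has transcendence degree one over
$\KK$ is of the form $\KK(w)$.}

\begin{Lem}\label{closed}
Let $r$ be non-composite, and let $\eta$ be a 1-form whose coefficients are
homogeneous of degree $-1$. If $\eta$ and $r\eta$ are both closed, then
$\eta=h(r)\,\dd r$ for some $h\in\KK(T)$.
\end{Lem}

\begin{proof}
We have $\dd r\wedge\eta=\dd(r\eta)=0$, so $\eta=q\,\dd r$ for a rational
function $q$. It is homogeneous of degree $0$, that is, $q\in\KK(x,y)$. Next,
$\dd q\wedge\dd r=\dd\eta=0$, so $q$ and $r$ are algebraically dependent by the
Jacobian criterion. By L\"uroth's theorem, $\KK(q,r)=\KK(w)$ for some $w$. Then
$r=u(w)$, and $\deg u=1$ since $r$ is non-composite. Thus $q\in\KK(w)=\KK(r)$.
\end{proof}

Let $E$ be the space of 1-forms $\alpha$ with coefficients in $S_{d-1}$ such that
$\iota(\alpha)=0$. It is the kernel of a surjective map $S_{d-1}^3\to S_d$, so
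$$\dim E=3\binom{d+1}{2}-\binom{d+2}{2}=d^2-1.$$
For $t\in\PP^1_\KK$, the polynomial $D_t=\prod_{P\mid F_t}P^{e_P-1}$ has degree
$\omega(t)$. We define $V_t$ as the space of closed 1-forms
\begin{equation}\label{eta}
\eta_t=\dd\left(\frac{A_t}{D_t}\right)+\sum_{P\mid F_t}c_P\frac{\dd P}{P},
\end{equation}
where $A_t\in S_{\omega(t)}$ and the constants $c_P\in\KK$ satisfy
$\sum_{P\mid F_t}c_P\deg P=0$.

\begin{Prop}\label{dim}
We have $\dim V_t=\delta(t)$ and $F_tV_t\subset E$.
\end{Prop}

\begin{proof}
The data $(A_t,(c_P))$ range over a space of dimension
$\binom{\omega(t)+2}{2}+n(t)-1$. By Lemma~\ref{log}, $\eta_t=0$ exactly when all
the $c_P$ vanish and $A_t\in\KK D_t$. This gives $\dim V_t=\delta(t)$.

Since $F_t/D_t=\prod_{P\mid F_t}P$, the form
$$F_t\eta_t=\frac{F_t}{D_t}\Big(\dd A_t-A_t\sum_{P\mid F_t}(e_P-1)\frac{\dd P}{P}\Big)
+F_t\sum_{P\mid F_t}c_P\frac{\dd P}{P}$$
has its coefficients in $S_{d-1}$. As $A_t/D_t$ has degree $0$, Euler's relation
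gives $\iota(\eta_t)=\sum c_P\deg P=0$.
\end{proof}

\section{The bound for the total order of reducibility}\label{main}

\begin{Thm}[Bus\'e--Ch\`eze]\label{bound}
If $r=f/g\in\KK(x,y)$ is reduced, non-composite and of degree $d$, then
$$0\leq\rho(f,g)\leq m(f,g)+\omega(f,g)+\theta(f,g)\leq d^2-1.$$
\end{Thm}

\begin{proof}
The first two inequalities follow from $0\leq n(t)-1\leq\delta(t)$. For the last
one, it is enough to show that $\sum_{t\in\Sigma}\delta(t)\leq d^2-1$ for every
finite set $\Sigma\subset\PP^1_\KK$. A change of basis of the pencil relabels its
members and composes $r$ with a homography, so we may assume
$\infty\notin\Sigma$. By Proposition~\ref{dim}, it suffices to prove that the
linear map
$$\bigoplus_{t\in\Sigma}V_t\longrightarrow E,\qquad
(\eta_t)\longmapsto\sum_{t\in\Sigma}F_t\eta_t$$
is injective.

Suppose that $\sum F_t\eta_t=0$, with $\eta_t$ as in \eqref{eta}. Put
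$\eta=\sum\eta_t$ and $w=\sum A_t/D_t$. Dividing the relation by $G$ gives
$$r\eta=\sum_{t\in\Sigma}t\,\eta_t.$$
So $\eta$ and $r\eta$ are both closed, and $\eta=h(r)\,\dd r$ by
Lemma~\ref{closed}. By partial fractions,
$h(T)=v'(T)+\sum_{a\in\KK}\gamma_a/(T-a)$, where $v\in\KK(T)$ and almost all the
constants $\gamma_a$ are zero. Since $r-a=F_a/G$, the equality
$\eta=h(r)\,\dd r$ becomes
$$\dd\big(w-v(r)\big)=\sum_{a\in\KK}\gamma_a\left(\frac{\dd F_a}{F_a}-\frac{\dd G}{G}\right)
-\sum_{t\in\Sigma}\sum_{P\mid F_t}c_P\frac{\dd P}{P}.$$
By $(\star)$, the right-hand side is a linear combination of forms $\dd P/P$. If
$P\mid F_t$ with $t\in\Sigma$, then $P$ divides no other member of the pencil, so
its coefficient is $\gamma_te_P-c_P$. Lemma~\ref{log} now yields
$$c_P=\gamma_te_P\quad(t\in\Sigma,\ P\mid F_t)\qquad\text{and}\qquad w-v(r)\in\KK.$$

The first relation gives $0=\sum_{P\mid F_t}c_P\deg P=\gamma_td$. Hence
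$\gamma_t=0$ for $t\in\Sigma$, and all the $c_P$ vanish.

The second relation shows that $v$ is constant. Otherwise $v$ has a pole
$a\in\PP^1_\KK$, and $v(r)$ has a pole of order at least $e_P$ along any factor
$P$ of $F_a$. But $w$ has a pole of order at most $e_P-1$ along $P$, by the
definition of the $D_t$. Therefore $w=\sum A_t/D_t$ is constant. Since the $D_t$
are pairwise coprime, each $A_t/D_t$ is then a polynomial, necessarily of degree
$0$. Thus $\eta_t=0$ for all $t\in\Sigma$.
\end{proof}

Observe that the finiteness of the set of reducible members was not assumed. It
follows from the theorem, since $\delta(t)\geq1$ when $F_t$ is reducible.

\medskip

As in \cite{BC}, the result extends to several variables by taking a plane
section. We shall use the following elementary fact: \emph{if one member of the
pencil is irreducible, then $r$ is non-composite.} Indeed, suppose that
$r=u(A/B)$, where $A,B$ are coprime homogeneous polynomials of the same degree,
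and $u$ is the quotient of two coprime binary forms $u_1,u_2$ of degree
$k\geq2$. Then $u_1(A,B)$ and $u_2(A,B)$ are coprime, so they equal $F$ and $G$
up to a common scalar. Every member is then a product of $k$ linear combinations
of $A$ and $B$.

For $N\geq 2$ variables, the quantities $m$, $\omega$, $\theta$ and $\delta$ are
defined by the same formulas, from the factorization $(\star)$ in
$\KK[X_0,\dots,X_N]$.

\begin{Cor}
If $r=f/g\in\KK(x_1,\dots,x_N)$ is reduced, non-composite and of degree $d$, then
$m(f,g)+\omega(f,g)+\theta(f,g)\leq d^2-1$.
\end{Cor}

\begin{proof}
By the Bertini--Krull theorem \cite[Theorem~2.2]{Bo}, the pencil of a
non-composite rational function has an irreducible member $F_{t_0}$. Let
$\Sigma\subset\PP^1_\KK$ be a finite set containing $t_0$. By Bertini's theorem
\cite{J83}, an irreducible homogeneous polynomial stays irreducible on a general
plane of $\PP^N_\KK$. Coprime polynomials also stay coprime on such a plane.
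Restriction to a general plane therefore gives a pencil of plane curves of degree
$d$, without fixed component, with the same numbers $\delta(t)$ for $t\in\Sigma$.
It is non-composite, because $F_{t_0}$ stays irreducible. Theorem~\ref{bound}
gives $\sum_{t\in\Sigma}\delta(t)\leq d^2-1$.
\end{proof}

\begin{Rem}
The last inequality of Theorem~\ref{bound} is sharp for every $d\geq2$. Take
$f=x^{d-1}y$ and $g=1$, so that $F=X^{d-1}Y$ and $G=Z^d$. For $t\neq0,\infty$,
the member $F_t$ is linear in $Y$ with coprime coefficients, hence irreducible.
So $r$ is non-composite, and
$$\delta(0)+\delta(\infty)=\binom{d}{2}+\binom{d+1}{2}-1=d^2-1.$$
The value $\delta(0)=\binom d2$ also shows that, for a polynomial $f$, the
quantity $m+\omega+\theta$ admits no bound linear in $d$, even if the member at
infinity is left out. This answers a question raised in \cite[Section~2]{BC}. The
example does not decide whether $d^2-1$ is optimal for $\rho(f,g)$ or $m(f,g)$
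alone.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{BN} M.~Benelmekki, S.~Najib, A note on the spectrum of a rational
function, Ann. Math. Blaise Pascal 30 (2023) 107--114.

\bibitem{Bo} A.~Bodin, Reducibility of rational functions in several variables,
Israel J. Math. 164 (2008) 333--347.

\bibitem{BC} L.~Bus\'e, G.~Ch\`eze, On the total order of reducibility of a
pencil of algebraic plane curves, J. Algebra 341 (2011); arXiv:0812.4706.

\bibitem{Ch} G.~Ch\`eze, Bounding the number of remarkable values via Jouanolou's
theorem, arXiv:1310.1275.

\bibitem{Ig} J.~Igusa, On a theorem of Lueroth, Mem. Coll. Sci. Univ. Kyoto
Ser.~A Math. 26 (1951) 251--253.

\bibitem{J79} J.-P.~Jouanolou, \'Equations de Pfaff alg\'ebriques, Lecture Notes
in Math. 708, Springer, 1979.

\bibitem{J83} J.-P.~Jouanolou, Th\'eor\`emes de Bertini et applications, Progr.
Math. 42, Birkh\"auser, 1983.

\bibitem{Lo} D.~Lorenzini, Reducibility of polynomials in two variables,
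J. Algebra 156 (1993) 65--75.

\bibitem{PI} A.~P.~Petravchuk, O.~G.~Iena, On closed rational functions in
several variables, arXiv:math/0701588.

\bibitem{Ru} W.~Ruppert, Reduzibilit\"at ebener Kurven, J. Reine Angew. Math. 369
(1986) 167--191.

\bibitem{St} Y.~Stein, The total reducibility order of a polynomial in two
variables, Israel J. Math. 68 (1989) 109--122.

\bibitem{Vi} A.~Vistoli, The number of reducible hypersurfaces in a pencil,
Invent. Math. 112 (1993) 247--262.

\end{thebibliography}

\end{document}
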